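\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\YY}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\be}{\mathbf e}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
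\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wgt}{wt}

\title{GIT stability for pointed curves of arbitrary arithmetic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the moduli stack $\wt{\UU}_{g,n}$ of reduced curves of arithmetic genus $g\ge 1$ with $n$ smooth marked
points, forming an ample divisor, and with nonzero tangent vectors at these points. Working over $\Z$, we describe
the semistable and stable loci of the $\G_m^n$-action, for every twist of the dual Hodge line bundle by a character,
by an explicit finite list of inequalities. All the GIT quotients are projective. We also show that, over an
algebraically closed field, the moduli space is projective over an affine scheme precisely when the characteristic
is positive, or $g=1$, or $(g,n)=(2,1)$. This extends the two main theorems of Polishchuk on the case $g=1$.
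\end{abstract}
\maketitle

\section*{Introduction}

Many birational models of $M_{g,n}$ are GIT quotients, but one can seldom say which curves are semistable for a whole
family of linearizations. In \cite{P1} Polishchuk did this for a torus action on a moduli space of curves of arithmetic
genus $1$. The goal of this paper is to solve the same problem in every positive genus.

Let $\UU_{g,n}$, where $g,n\ge1$, be the stack over $\Z$ of reduced connected projective curves $C$ of arithmetic genus
$g$ with distinct smooth marked points $p_1,\ldots,p_n$, such that $D=p_1+\ldots+p_n$ is ample. The singularities are
arbitrary, and need not be smoothable. Choices of nonzero tangent vectors $v_i$ at $p_i$ form a $\G_m^n$-torsor
$\wt{\UU}_{g,n}\to\UU_{g,n}$. The stack $\wt{\UU}_{g,n}$ has a coarse moduli space $\wt U_{g,n}$
(see Proposition \ref{proper-prop}). Let $\LL$ be the line bundle with the fiber $\det H^1(C,\OO)$.

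The condition $H^1(C,\OO(D))=0$ defines the open substack $\wt{\UU}^{ns}_{g,n}$ of {\it nonspecial} curves. Over
$\Z[1/6]$ it is a scheme, affine over a Grassmannian \cite{P2}, and $\LL$ restricts to the pull-back of $\OO(1)$. For $g=1$
this condition is automatic. In that case, working over $\Z[1/6]$, Polishchuk showed that the moduli space is projective
over an affine scheme \cite[Thm.\ A]{P1} and found the semistable loci for all twists of $\LL$ by rational characters
\cite[Thm.\ B]{P1}. His proofs use explicit equations and a classification of the curves that occur.

In higher genus we work with the whole of $\wt{\UU}_{g,n}$. One reason is that the first of these theorems is false for
$\wt{\UU}^{ns}_{g,n}$ whenever $n>g\ge2$ (Proposition \ref{ns-prop}(iii)). Our first result gives its exact range for
$\wt{\UU}_{g,n}$.

\medskip
\noindent
{\bf Theorem A} (=Thm.\ \ref{emb-thm}, Cor.\ \ref{fg-cor}). {\it Over an algebraically closed field $k$ the following are
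equivalent:
\begin{itemize}
\item the coarse space of $\wt{\UU}_{g,n}\ot k$ has a closed embedding into $\PP^r_A$, for a finitely generated
$k$-algebra $A$, such that $\OO(1)$ restricts to a power of $\LL$;
\item the algebra $\bigoplus_{m\ge0}H^0(\wt{\UU}_{g,n}\ot k,\LL^m)$ is finitely generated;
\item $k$ has positive characteristic, or $g=1$, or $(g,n)=(2,1)$.
\end{itemize}}
\medskip

Thus the finiteness on which \cite{P1} relies usually fails in characteristic zero. Our main result is that the
description of stability nevertheless extends without exceptions. We need some notation to state it.

A point of the normalization $\wt C$ is {\it special} if it lies over a marked or a singular point. Let $N(C)$ be the set
of $i$ such that the component of $\wt C$ containing $p_i$ is rational and has only one special point $q_i$ besides $p_i$.
For $w\in\Z^n_{\ge0}$ set
$$h_C(w)=\sum_{x\in\Z_{\ge0}}h^1\Bigl(C,\OO\Bigl(\sum_{i=1}^n\min(\lfloor x/w_i\rfloor,\,2g-1)\,p_i\Bigr)\Bigr),$$
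where $x/0=\infty$ for all $x$. If $\supp(w)\sub N(C)$, let $J_w(x)\sub\OO_{\wt C}$ be the ideal of functions that vanish
at $q_i$ to order $>x/w_i$ for all $i\in\supp(w)$, and vanish identically on the remaining components. Set
$$\delta_C(w)=\sum_{x\in\Z_{\ge0}}\operatorname{length}\,(\OO_C+J_w(x))/\OO_C.$$
Both sums are finite. Finally, a primitive vector $w\in\Z^n_{\ge0}$ is a {\it test vector} if the following graph on
$\supp(w)$ is connected: $i$ is joined to $i'$ when $jw_i=j'w_{i'}$ for some $1\le j,j'\le 2g-1$. There are finitely many
test vectors, and they depend only on $g$ and $n$.

\medskip
\noindent
{\bf Theorem B} (=Thm.\ \ref{GIT-thm}, Prop.\ \ref{ineq-prop}). {\it Let $g,n\ge1$, work over $\Z$, and let
$\chi=\sum a_i\be_i$ be any rational character of $\G_m^n$. A geometric point $(C,p_\bullet,v_\bullet)$ of
$\wt{\UU}_{g,n}$ is $\LL\ot\chi$-semistable if and only if
\begin{itemize}
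\item $\sum w_ia_i\ge h_C(w)$ for every test vector $w$;
\item $\sum w_ia_i\le \delta_C(w)$ for every test vector $w$ supported on $N(C)$.
\end{itemize}
It is stable if and only if all these inequalities are strict. The quotient $\wt U_{g,n}\git_\chi\G_m^n$ is projective
over $\Z$.}
\medskip

For $g=1$ the test vectors are the indicator vectors of nonempty subsets, and we get \cite[Thm.\ B]{P1}, now also in
characteristics $2$ and $3$. In general we obtain a finite list of walls and a formula for the set of $\chi$ with nonempty
quotient (Corollary \ref{walls-cor}).

The closest earlier results in higher genus concern the affine open subsets given by $h^1(\sum g_ip_i)=0$, where
$\sum g_i=g$. Polishchuk proved that their GIT quotients are projective and found a cone of characters for which all smooth
curves are stable, leaving the walls undetermined in general \cite[Thm.\ C]{P3}. The cases $(g,n)=(2,1)$ and $(2,2)$ are
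studied in \cite{P4} and \cite{JP}. In Proposition \ref{ns-prop} we find the semistable loci of all these affine schemes
for all characters, and those of $\wt{\UU}^{ns}_{g,n}$ for $\sum a_i<g+1$. For $n>g\ge2$ and $\sum a_i\ge g+1$ we do not
determine the semistable locus of $\wt{\UU}^{ns}_{g,n}$ taken by itself, since its sections are not known to extend to
$\wt{\UU}_{g,n}$. In another direction, the proper moduli spaces of Gorenstein curves of genus $1$ with distinct marked
points are classified in \cite{BKN,BDP}.

The paper is organized as follows. In Section \ref{curves-sec} we classify the models of a curve over a discrete valuation
ring and use this to compactify $\wt{\UU}_{g,n}$. In Section \ref{sections-sec} we construct global sections in positive
characteristic, starting from Keel's semiampleness theorem \cite{Keel}. This gives an ample line bundle on the
compactification over $\Z$. The negative part of Theorem A comes from an example of Keel. The list of cases in Theorem A
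agrees with Choi's list \cite{Choi} of the cases in which the $\psi$-classes of $\ov M_{g,n}$ are semiample. In Section
\ref{stability-sec} we prove Theorem B and derive its consequences.

\medskip
\noindent
{\it Conventions.} We write $[n]=\{1,\ldots,n\}$ and $|w|=\sum w_i$, and $\psi_i$ is the cotangent line at $p_i$.
The letter $R$ denotes a complete discrete valuation ring with algebraically closed residue field, uniformizer $s$,
valuation $\nu$ and fraction field $K$. Such rings suffice for the valuative criteria.

A stack of finite type with finite diagonal has a coarse space \cite{KM} and a finite cover by a scheme
\cite[Thm.\ 2.7]{EHKV}. Some power of any line bundle descends to the coarse space, as one sees by taking norms along finite
flat covers, which exist \'etale locally on that space. We call the line bundle ample if a power descends to an ample one.
The Nakai--Moishezon criterion \cite[Thm.\ 3.11]{Kollar} and the openness of ampleness in proper families are used for
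algebraic spaces.

\section{Curves with an ample marked divisor}\label{curves-sec}

\subsection{The stack $\UU_{g,n}$}

Let $(C,p_\bullet)$ be a point of $\UU_{g,n}$ over an algebraically closed field $k$.

\begin{lem}\label{bound-lem}
One has $H^1(C,\OO((2g-1)D))=0$, and the algebra $\bigoplus_m H^0(C,\OO(mD))$ is generated in degrees $<4g$.
\end{lem}

\begin{proof}
Call $m\ge1$ full if the inclusion
$$G_m:=H^0(\OO(mD))/H^0(\OO((m-1)D))\sub H^0(\OO_D(mD))\simeq k^n$$
is an equality. Its codimension is $h^1((m-1)D)-h^1(mD)$, so at most $g$ integers are not full. If $m$ and $m'$ are full
then $G_mG_{m'}=k^n$, so $m+m'$ is full. Hence, if $m$ is not full, each pair $\{j,m-j\}$ with $1\le j\le m/2$ contains an
integer that is not full, and $\lfloor m/2\rfloor+1\le g$. So every $m\ge 2g$ is full. Since $h^1(mD)=0$ for $m\gg0$, the
first assertion follows. The second holds because $G_m=G_{2g}G_{m-2g}$ for $m\ge4g$.
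\end{proof}

The stack $\UU_{g,n}$ is open in the algebraic stack of all pointed curves \cite[App.\ B]{Smyth}. By the lemma a fixed
multiple of $D$ is very ample, so $\UU_{g,n}$ is of finite type and has affine diagonal. The lemma also shows that
$\wt{\UU}_{1,n}=\wt{\UU}^{ns}_{1,n}$. Since $h^0(C,\OO)=1$, the spaces $H^1(C,\OO)$ form a vector bundle of rank $g$,
compatible with base change. Every polar part along $D$ has a class in $H^1(C,\OO)$, given by the connecting homomorphism.

\begin{lem}\label{polar-lem}
Let $f\in\OO(\wt C\setminus D)$ be constant on the set-theoretic fibers of $\wt C\to C$. Then $f\in\OO(C\setminus D)$ if and
only if the class of its polar part in $H^1(C,\OO)$ is zero.
\end{lem}

\begin{proof}
The class vanishes if and only if some $f'\in\OO(C\setminus D)$ has the same polar part. In that case $f-f'$ is locally
constant on $\wt C$ and constant on the fibers. It is constant because $C$ is connected.
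\end{proof}

\begin{defi}
For any curve $C$ with distinct smooth marked points, the {\it carrier} of $p_i$ is the triple $(E,p_i,\Sigma)$, where $E$
is the component of $\wt C$ containing $p_i$ and $\Sigma$ is the unordered set of the other special points of $E$. Its
{\it type} is $(\gamma,m)$, where $\gamma$ is the genus of $E$ and $m=|\Sigma|$. It is {\it stable} if $2\gamma-1+m>0$.
\end{defi}

Only finitely many types occur in $\UU_{g,n}$. As $g\ge1$, type $(0,0)$ does not occur. So the carrier of $p_i$ is unstable
exactly when $i\in N(C)$. In this case a {\it linear parameter} at $p_i$ is a coordinate on $E\simeq\PP^1$ with the zero at
$p_i$ and the pole at $q_i$. We call $w\in\R^n$ {\it admissible} for $C$ if $w_i\ge0$ for all $i\notin N(C)$.

\subsection{Models over a discrete valuation ring}

A {\it model} of $(C,p_\bullet)\in\UU_{g,n}(K)$ is an extension to an $R$-point of $\UU_{g,n}$. The next lemma adapts the
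usual contraction argument \cite[Sec.\ 6.7]{BLR}.

\begin{lem}\label{contr-lem}
Let $\YY$ be a proper flat $R$-scheme with the generic fiber $C$, in which the $p_i$ extend to disjoint sections of the
smooth locus. Then there is a model isomorphic to $\YY$ in a neighborhood of these sections.
\end{lem}

\begin{proof}
The maps $H^1(\YY,\OO((m-1)D))\to H^1(\YY,\OO(mD))$ are surjections of finite $R$-modules, so they are bijective for
$m\gg0$. Then $H^0(\OO(mD))\to H^0(\OO_D(mD))$ is onto, and $\OO(mD)$ is globally generated. Let $\phi:\YY\to\CC'$ be the
Stein factorization of the resulting morphism. It is an isomorphism on the generic fiber. As a set, $D$ is the preimage of
an ample divisor, and $D$ is finite over $R$. So $\phi$ is finite, hence an isomorphism, over a neighborhood of this divisor.

The reduced excellent surface $\CC'$ satisfies $S_2$ outside finitely many closed points, none of which lies on $D$. Let
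$\CC\to\CC'$ be its $S_2$-ification, which is finite and is an isomorphism outside these points. The divisor $D$ is ample on
$\CC$, so it meets every component of the special fiber. Thus the special fiber is generically reduced. It has no embedded
points, so it is reduced. It is connected by Zariski's theorem and has genus $g$ by flatness.
\end{proof}

Call $(C,p_\bullet)\in\UU_{g,n}(K)$ {\it split} if the components of $\wt C$ are smooth and geometrically connected, the
special points are rational, and the stable carriers, marked by all their special points, have stable models over $R$.
This holds after a finite extension of $K$. For a split curve we choose formal parameters $t_i$ at $p_i$ as follows. If
$i\in N(C)$, then $t_i$ is a linear parameter. Otherwise, $t_i$ is a relative formal parameter along the section $p_i$ of the
stable model of the carrier.

\begin{prop}\label{models-prop}
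Let $(C,p_\bullet)\in\UU_{g,n}(K)$ be split.

\noindent
(i) For every admissible $e\in\Z^n$ there is a unique model $\CC(e)$ on which $t_i/s^{e_i}$ is a relative formal parameter
along $p_i$ for all $i$. Every model has this form.

\noindent
(ii) The special fiber $C_0$ of $\CC(e)$ satisfies $N(C_0)=N(C)\cup\{i\mid e_i>0\}$. For $i\notin N(C_0)$, the carriers of
$p_i$ on $C_0$ and on the special fiber of the stable model are isomorphic, compatibly with the covectors $dt_i$.
\end{prop}

\begin{proof}
{\it Existence.} For each stable component of $\wt C$ take the stable model and, for each $p_i$ on it, blow up $e_i$ times
the closed point of the section $p_i$. For $i\in N(C)$ take $\PP^1_R$ with the coordinate $t_i/s^{e_i}$. Let $\wt\YY$ be the
disjoint union of these surfaces. Let $Z\sub C$ and $\wt Z\sub\wt C$ be the conductor subschemes. The closure
$\wt{\mathcal Z}$ of $\wt Z$ in $\wt\YY$ is finite and flat over $R$, and disjoint from $D$. Pinch $\wt\YY$ along the finite
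morphism
$$\wt{\mathcal Z}\to\Spec\bigl(\OO(\wt{\mathcal Z})\cap\OO(Z)\bigr).$$
The pushout is a scheme by \cite[Thm.\ 5.4]{Ferrand}, since $\wt\YY$ is projective. It is proper and flat over $R$, has the
generic fiber $C$, and agrees with $\wt\YY$ near $D$. Now apply Lemma \ref{contr-lem}.

{\it Uniqueness.} Let $\CC$ be a model with relative formal parameters $\tau_i$. Its special fiber is reduced and has a
marked point on each component, so a function on it is determined by its Laurent expansions. Hence $H^0(\CC,\OO(mD))$
consists of those elements of $H^0(C,\OO(mD))$ whose expansions in all the $\tau_i$ have coefficients in $R$. Since $D$ is
ample, the $\tau_i$ determine $\CC$.

{\it Arbitrary models.} Let $\CC$ be a model, and define $e_i$ by requiring that $dt_i/s^{e_i}$ generate $\psi_i$ over $R$.
We have to show that $e$ is admissible, that $t_i/s^{e_i}$ is a relative formal parameter, and that (ii) holds. This can be
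checked after a finite extension of $K$. So we may assume that the map $\wt C\to C$, with $\wt C$ marked by its special
points, extends on each component to a stable map. Denote the result by $f:\YY\to\CC$, its special fiber by $Y_0\to C_0$, and
the $R$-smooth locus of $\CC$ by $\CC^{sm}$.

First, $f$ is an isomorphism over $\CC^{sm}$. Otherwise, some fiber $F$ over a point of $\CC^{sm}$ is a connected curve. We
have $R^1f_*\OO=0$ over the regular surface $\CC^{sm}$, so $F$ is a tree of rational curves. It meets the rest of $Y_0$ in one
point, since $C_0$ is smooth at $f(F)$. It meets at most one section, since the $p_i$ are disjoint in $\CC$ and the other
sections map to the complement of $\CC^{sm}$. This contradicts the stability of $f$.

Next, let $y\in Y_0$ be a closed point of a noncontracted component, which is not a node and lies on no section. We claim
that $f(y)\in\CC^{sm}$. Let $S$ be the completed local ring of $\CC$ at $f(y)$. As $y$ is isolated in its fiber,
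$\hat\OO_{\YY,y}$ is the normalization of an irreducible component of $\Spec S$. The nonclosed points of this component lie
over $\CC^{sm}$, so they are regular points of $\Spec S$. Hence they form a connected component of the punctured spectrum. But
$S$ has depth $2$, so the punctured spectrum is connected \cite{Hart}. Thus $S$ is normal by Serre's criterion, and
$S=\hat\OO_{\YY,y}$. This proves the claim.

It follows that $p_i$ has the same carrier on $Y_0$ and on $C_0$. So the unstable components of the pointed curve $Y_0$ are
exactly the components $Y_i\ni p_i$ with $i\in N(C_0)$. Each of them is a smooth rational curve with one special point besides
$p_i$. If that point lies on a section, then the connected component of $\YY$ containing $Y_i$ is $(\PP^1_R,0,\infty)$. In
this case $i\in N(C)$, and $t_i/s^{e_i}$ is a coordinate on $\PP^1_R$.

On any other connected component of $\YY$ the unstable $Y_i$ are tails. Two such tails cannot meet, since then $C=\PP^1$.
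Contracting the tails therefore gives a stable curve, which must be the stable model. In particular, $i\notin N(C)$ for all
$p_i$ on this component. If $i\notin N(C_0)$, the contraction changes neither a neighborhood of $p_i$ nor its carrier, so
$e_i=0$ and our assertions hold. If $i\in N(C_0)$, let $xy=s^l$ be a local equation of $\YY$ at the node on $Y_i$. On the minimal
resolution, $Y_i$ becomes the last curve in a contracted chain of $l$ rational curves of multiplicity one. This chain arises
from the stable model by $l$ successive blow-ups of the closed point of the section $p_i$. So $t_i/s^l$ is a relative formal
parameter, and $e_i=l>0$.
\end{proof}

\subsection{A compactification}

Let $\ov{\UU}_{g,n}$ be the stack of $(C,p_\bullet,\xi_\bullet)$, where $(C,p_\bullet)$ is in $\UU_{g,n}$ and $\xi_i$ is a
cotangent vector at $p_i$, required to be nonzero if $i\in N(C)$. Taking $\xi_i$ dual to $v_i$, we identify $\wt{\UU}_{g,n}$
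with the open substack on which all $\xi_i\ne0$. The construction is an algebraic version of the symplectic cut
\cite{Lerman}. The locus where all $\xi_i=0$ contains Smyth's proper stack of \cite[Ex.\ 1.12]{Smyth}.

\begin{prop}\label{proper-prop}
The stack $\ov{\UU}_{g,n}$ is algebraic and proper over $\Z$, and has finite diagonal.
\end{prop}

\begin{proof}
The condition $i\in N(C)$ is constructible, as one sees by spreading out the normalization of a geometric generic fiber. It
is preserved by specialization by Proposition \ref{models-prop}(ii), so it is closed. Hence $\ov{\UU}_{g,n}$ is open in the
total space of $\bigoplus\psi_i$. In particular, it is of finite type and has affine diagonal.

Consider a $K$-point with $C$ split, and write $\xi_i=c_i\,dt_i$. On $\CC(e)$ the covector $\xi_i$ is regular if and only if
$e_i\ge-\nu(c_i)$, and its reduction is nonzero if and only if equality holds. By Proposition \ref{models-prop}, our point has
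exactly one extension over $R$. It is given by
\begin{equation}\label{e-eq}
e_i=-\nu(c_i)\ \text{ for } i\in N(C),\qquad e_i=\max(0,-\nu(c_i))\ \text{ for } i\notin N(C),
\end{equation}
where $\nu(0)=\infty$. This proves properness. The diagonal is proper and affine, hence finite.
\end{proof}

\section{Global sections}\label{sections-sec}

\subsection{Sections of the cotangent line bundles}

Let $k$ be an algebraically closed field, and let $\psi$ be the cotangent line at the first marked point on
$\ov\MM_{\gamma,1+m}\ot k$. We use the following two results.
\begin{itemize}
\item (Keel \cite[Thm.\ 0.4]{Keel}) The bundle $\psi$ is nef, and every complete curve on which it has degree zero lies in
the boundary. In positive characteristic $\psi$ is semiample.
\item (Rulla \cite{Rulla}; see also \cite{Choi}) On $\ov\MM_{2,1}$ the bundle $\psi$ is semiample in characteristic zero too.
\end{itemize}

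The stack $\ov{\UU}_{g,n}$ can be reducible, so sections constructed on its components have to be glued. A {\it pointwise
section} of a line bundle $L$ on a stack $X$ is a choice of $\sigma(x)\in L_x$ for all $x\in X(k)$, compatible with
isomorphisms. It is {\it regular} if it is given by the values of a global section. The following fact is well known.

\begin{lem}\label{descent-lem}
Assume that $k$ has characteristic $p>0$. Let $f:Y\to X$ be a proper surjective morphism of stacks of finite type over $k$,
with affine diagonals, and let $\sigma$ be a pointwise section on $X$. If $f^*\sigma$ is regular, then so is some power of
$\sigma$.
\end{lem}

\begin{proof}
Suppose first that $X$ is affine and $L=\OO$. The reduced image of $(f,f^*\sigma):Y\to X\times\A^1$ is proper over $X$ and maps
bijectively to $X$ on $k$-points. So its projection to $X$ is a finite universal homeomorphism. Hence, for some $r$, the $p^r$th
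power of the coordinate of $\A^1$ comes from $X$ \cite[Lem.\ 1.4]{Keel}.

In general, apply this to a smooth affine cover $X'\to X$ trivializing $L$. The two pull-backs of the resulting section to
$X'\times_XX'$ have the same values. They differ by a nilpotent, so they agree after taking a further power of $p$.
\end{proof}

The induction in the next proof is modeled on the one in \cite{Keel}.

\begin{lem}\label{system-lem}
Assume that $k$ has positive characteristic. Fix $d$, consider the stable carriers over $k$ whose types satisfy
$3\gamma-2+m\le d$, and let $c_0$ be one of them. For some $M>0$ one can assign to each such carrier $c=(E,p,\Sigma)$ an element
$\sigma(c)\in(T^*_pE)^{\ot M}$, compatibly with isomorphisms, so that $\sigma(c_0)\ne0$ and the following holds. For each of these
types, evaluating $\sigma$ on the carrier of the first marked point gives a regular section of $\psi^M$ on $\ov\MM_{\gamma,1+m}$.
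\end{lem}

\begin{proof}
We treat the types one at a time, in the order of nondecreasing $3\gamma-2+m$. At each step we may replace the part of $\sigma$
already defined by a power.

Let $\partial\sub\ov\MM_{\gamma,1+m}$ be the boundary. The carriers of its points have earlier types, so $\sigma$ gives a
pointwise section on $\partial$. Its pull-back under any gluing morphism comes from the factor containing the first marked point,
and is regular by induction. By Lemma \ref{descent-lem} we may assume that $\sigma$ is regular on $\partial$.

Let $\phi:\ov\MM_{\gamma,1+m}\to V$ be the morphism with connected fibers onto a projective variety, defined by a power of $\psi$.
By Keel's theorem a fiber meeting the interior is a single point. So the fibers over $\phi(\partial)$ lie in $\partial$. They are
proper and connected, hence $\sigma$ is constant on them. By Lemma \ref{descent-lem}, a power of $\sigma$ descends to a section of
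an ample line bundle on $\phi(\partial)$. By Serre vanishing a further power extends to $V$. If $c_0$ has type $(\gamma,m)$, we can
choose the extension to be nonzero at the finitely many points of $V\setminus\phi(\partial)$ corresponding to $c_0$.

Pull this section back to $\ov\MM_{\gamma,1+m}$ and multiply its translates under all permutations of the last $m$ points. The
product is invariant and agrees with a power of $\sigma$ on $\partial$. Its values on the interior define $\sigma$ on the carriers
of type $(\gamma,m)$.
\end{proof}

Let $Z$ be a normal projective variety with a morphism to $\ov{\UU}_{g,n}\ot k$, and let $C_\eta$ be the generic curve. We say that
$Z$ is {\it prepared} if $\wt C_\eta$ has smooth geometrically connected components and rational special points, and the carrier of
each $p_i$ with $i\notin N(C_\eta)$ extends to a morphism $\rho_i:Z\to\ov\MM_{\gamma,1+m}$. By Chow's lemma and stable reduction,
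every integral closed substack is the image of a generically finite morphism from a prepared variety.

On a prepared variety the identification of the cotangent lines at the generic point extends to a homomorphism
\begin{equation}\label{alpha-eq}
\alpha_i:\rho_i^*\psi\to\psi_i,\qquad i\notin N(C_\eta).
\end{equation}
Indeed, its order along any discrete valuation is the number $e_i\ge0$ of Proposition \ref{models-prop}, and $Z$ is normal.

\begin{prop}\label{psi-prop}
If $k$ has positive characteristic, or if $(g,n)=(2,1)$, then each $\psi_i$ is semiample on $\ov{\UU}_{g,n}\ot k$.
\end{prop}

\begin{proof}
The section $\xi_i$ is nonzero wherever $i\in N(C)$. So it suffices to consider a point at which the carrier $c_0$ of $p_i$ is stable.

In positive characteristic take $\sigma$ from Lemma \ref{system-lem}, with $d$ so large that all types occurring in $\UU_{g,n}$ are
covered, and set $\sigma=0$ on unstable carriers. Evaluating $\sigma$ on the carrier of $p_i$ gives a pointwise section $\sigma_i$
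of $\psi_i^M$, nonzero at our point. By Lemma \ref{descent-lem} it is enough to show that $\sigma_i$ is regular on every prepared
variety $Z$.

If $i\in N(C_\eta)$, then $\sigma_i=0$ on $Z$. Otherwise we claim that $\sigma_i=\alpha_i^M(\rho_i^*\sigma)$. To check this at a
closed point $z$, apply Proposition \ref{models-prop}(ii) to a discrete valuation centered at $z$. If $\alpha_i(z)=0$, then
$i\in N(C_z)$ and both sides vanish. If $\alpha_i(z)\ne0$, then $\alpha_i(z)$ is induced by an isomorphism of the two carriers.
This isomorphism exists over an extension of $k$, hence over $k$. So the two sides agree.

Now let $(g,n)=(2,1)$ and let $k$ have characteristic zero. The curves are integral, so their singularities have
$\delta$-invariant $\le2$. Hence they have multiplicity and embedding dimension $\le3$. Reduced space curve singularities are
unobstructed and smoothable \cite{Schaps}. Therefore $\UU_{2,1}\ot k$ is smooth, and $\MM_{2,1}$ is dense in it. A section of
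$\psi^M$ on $\ov\MM_{2,1}$ has no poles on $\UU_{2,1}\ot k$, because $e_1\ge0$ in Proposition \ref{models-prop}. So it is regular.
For a smoothing of our point we have $e_1=0$. By Rulla's theorem some such section is nonzero at the stable limit of the smoothing,
and hence at our point.
\end{proof}

\subsection{An ample line bundle}

Set $\LL_b=\LL\ot(\psi_1\ot\ldots\ot\psi_n)^b$. The next proof uses the classical idea of placing the curves with a given
normalization in a Grassmannian (cf.\ \cite{Ishii}).

\begin{prop}\label{ample-prop}
For all $b\gg0$ the line bundle $\LL_b$ is ample on $\ov{\UU}_{g,n}$ over $\Z$.
\end{prop}

\begin{proof}
First we work over an algebraically closed field $k$ of positive characteristic. By Proposition \ref{psi-prop}, powers of the
$\psi_i$ define a morphism $\Phi$ to a product of projective spaces. It is enough to show that $\LL$ is ample on the fibers of
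$\Phi$. By the Nakai--Moishezon criterion, we need $\LL^{\dim Z}\cdot Z>0$ for every prepared $Z$ that is generically finite over
its image and is contracted by $\Phi$.

On such $Z$ all $\psi_i$ are torsion. For $i\notin N(C_\eta)$ the bundle $\rho_i^*\psi$ is nef, so the zero divisor of
\eqref{alpha-eq} is both effective and anti-nef, hence empty. Thus $\rho_i^*\psi$ is torsion. By Keel's theorem $\rho_i$ maps $Z$
to a single point of the interior. After replacing $Z$ by a finite cover, the families $\rho_i$ are constant. For $i\in N(C_\eta)$
the section $\xi_i$ has no zeros on $Z$, and we identify the generic carrier with $\PP^1$ by the linear parameter $t_i$ such that
$dt_i=\xi_i$.

We have identified $\wt C_\eta$, with its special points, with the base change of a fixed pointed curve $\wt C$ over $k$. For
$i\notin N(C_\eta)$ choose a formal parameter $t_i$ at $p_i$ on $\wt C$. At every codimension one point of $Z$ all $e_i$ vanish,
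so the $t_i$ are relative formal parameters there. The same is then true everywhere on $Z$: by normality, the coefficients of $t_i$
with respect to a local relative parameter are regular, and the leading one is invertible. In particular, $\xi_i/dt_i$ is a global
function, hence a constant.

By Lemma \ref{bound-lem}, the classes of $t_i^{-j}$ with $1\le j<4g$ generate the vector bundle with the fibers $H^1(C_z,\OO)$.
They define a morphism $\theta$ from $Z$ to a Grassmannian, with $\theta^*\OO(1)=\LL$. For $z$ in a dense open subset, $\wt C$ is
the normalization of $C_z$, and the set-theoretic fibers of $\wt C\to C_z$ do not depend on $z$. By Lemma \ref{polar-lem}, the point
$\theta(z)$ then determines the subspace $H^0(C_z,\OO((4g-1)D))$ of $\OO(\wt C\setminus D)$. By Lemma \ref{bound-lem} this subspace
generates $\OO(C_z\setminus D)$. So $\theta(z)$ determines $(C_z,p_\bullet,\xi_\bullet)$. Hence $\theta$ is generically finite and
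$\LL^{\dim Z}\cdot Z>0$.

We return to $\Z$. Formation of the coarse space commutes with base change up to a finite universal homeomorphism, which does not
affect ampleness. So for each prime $p$ the bundle $\LL_b$ is ample on the fiber over $p$ for $b\gg0$. Choose $b_0$ that works for
$p=2$. By properness and openness of ampleness, $b_0$ works for all but finitely many primes. Every $b\ge b_0$ works for these
primes too, since the $\psi_i$ are semiample there. Hence all sufficiently large $b$ work for all primes. Using openness once more,
we see that $\LL_b$ is ample over $\Z$.
\end{proof}

\subsection{Projectivity over an affine scheme}

\begin{lem}\label{bad-point-lem}
Assume that $k$ has characteristic zero, $g\ge2$ and $(g,n)\ne(2,1)$. Then $\wt{\UU}_{g,n}\ot k$ has a geometric point
$x_0=(C_0,p_\bullet,v_\bullet)$, with $1\notin N(C_0)$, at which every global function that is homogeneous of nonzero degree in $v_1$
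vanishes.
\end{lem}

\begin{proof}
We use the example of \cite[Sec.\ 3]{Keel}. Let $E$ be a smooth curve of genus $g$ if $n\ge2$, and of genus $g-1$ if $n=1$. In both
cases $\deg\omega_E>0$. To $(x,y)\in E\times E\setminus\Delta$ we associate the following curve, with $p_1=x$. If $n=1$, pinch $y$
to an ordinary cusp. If $n\ge2$, attach transversally at $y$ fixed projective lines, one for each of $p_2,\ldots,p_n$, with fixed
marked points and tangent vectors.

The carrier of $p_1$ is $(E,x,\{y\})$. The stable model of this family over $E\times E$ has the cotangent line $\omega_1(\Delta)$
at $p_1$, where $\omega_1,\omega_2$ are the two pull-backs of $\omega_E$. Let $R$ dominate the local ring at the generic point of
$\Delta$. Let $x_0$ be the special fiber of the model with $e_1=0$ on which $v_2,\ldots,v_n$ generate the tangent lines, equipped
with a generator $v_1$. Then $1\notin N(C_0)$.

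A global function $f$ of degree $d$ in $v_1$ gives a section of $\omega_1^d$ outside $\Delta$. Since $f$ is regular on our model,
this is a regular section of $\omega_1(\Delta)^d$ on $E\times E$, with the value $f(x_0)$ at the generic point of $\Delta$. Suppose
that $f(x_0)\ne0$. As $\omega_1(\Delta)|_\Delta$ is trivial, the section has no zeros on $\Delta$, so it trivializes
$\omega_1(\Delta)^d$ on the thickening $2\Delta$. By symmetry $\omega_2(\Delta)^d$ is trivial on $2\Delta$ as well. So
$\omega_1^d\simeq\omega_2^d$ on $2\Delta$, which means that $\omega_E^d$ has a connection. In characteristic zero this forces $d=0$.
\end{proof}

\begin{thm}\label{emb-thm}
Let $k$ be an algebraically closed field, and let $X$ be the coarse space of $\wt{\UU}_{g,n}\ot k$. The following are equivalent:

\noindent
(a) there is a closed embedding $X\hookrightarrow\PP^r_A$, for a finitely generated $k$-algebra $A$, such that $\OO(1)$ restricts to a
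power of $\LL$;

\noindent
(b) $X$ is proper over some affine scheme;

\noindent
(c) $k$ has positive characteristic, or $g=1$, or $(g,n)=(2,1)$.
\end{thm}

\begin{proof}
Assume (c). For $g=1$ in characteristic zero, (a) is \cite[Thm.\ A]{P1}. In the other cases, by Proposition \ref{psi-prop} we can
choose generating sections of $\psi_i^M$, one of which is $\xi_i^M$. They define a proper morphism from $\ov{\UU}_{g,n}\ot k$ to a
product of projective spaces, and $\wt{\UU}_{g,n}\ot k$ is the preimage of a product of affine charts. On this preimage
$\LL\simeq\LL_b$ is ample. This gives (a), which implies (b).

Assume that (b) holds and (c) fails. Take $x_0$ as in Lemma \ref{bad-point-lem}, and consider the point
$(C_0,p_\bullet,s^{-1}v_1,v_2,\ldots,v_n)$ over the field of Laurent series in $s$. All global functions are constant on it. By (b), it
extends over the valuation ring after a finite extension. The resulting model has $e_1<0$, contrary to Proposition \ref{models-prop}(i).
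\end{proof}

\section{Stability conditions}\label{stability-sec}

\subsection{The polyhedron of a pointed curve}

Let $(C,p_\bullet)$ be a point of $\UU_{g,n}$ over an algebraically closed field $k$. Choose formal parameters $t_i$ at $p_i$, linear
for $i\in N(C)$, and let $u_{ij}\in H^1(C,\OO)$ be the class of $t_i^{-j}$. By Lemma \ref{bound-lem} the $u_{ij}$ with $j\le2g-1$ span
$H^1(C,\OO)$. Their determinants are Pl\"ucker coordinates of the image of $C$ under the Krichever map (cf.\ \cite{P3}).

\begin{defi}
A {\it basis} for $C$ is a subset $B\sub[n]\times[2g-1]$ such that $(u_{ij})_{(i,j)\in B}$ is a basis of $H^1(C,\OO)$. We set
$$\wgt(B)=\sum_{(i,j)\in B}j\,\be_i,\qquad \mu(w)=\min_B\,\lan w,\wgt(B)\ran,$$
$$P(C)=\Conv\{\wgt(B)\}+\sum_{i\notin N(C)}\R_{\ge0}\,\be_i,$$
where $B$ runs over the bases.
\end{defi}

By duality, $P(C)$ is cut out by the inequalities $\lan w,a\ran\ge\mu(w)$ for all admissible $w\in\Z^n$.

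Take $R=k[[s]]$. The constant curve $C\ot K$ is split, so each admissible $w\in\Z^n$ gives a model $\CC(w)$, with relative formal
parameters $\tau_i=t_i/s^{w_i}$. On it the vectors $s^{w_i}v_i$ generate the tangent lines, for any nonzero tangent vectors $v_i$ on $C$.

\begin{lem}\label{weight-lem}
(i) For admissible $w\in\Z^n$ one has
$$\det H^1(\CC(w),\OO)=s^{\mu(w)}R\ot\det H^1(C,\OO).$$
In particular, $P(C)$ does not depend on the $t_i$. The bases for the special fiber of $\CC(w)$, with respect to the $\tau_i$, are the
bases $B$ for $C$ such that $\lan w,\wgt(B)\ran=\mu(w)$.

\noindent
(ii) One has $u_{ij}=0$ for $i\in N(C)$ and $j\ge2g$.
\end{lem}

\begin{proof}
The lattice $H^1(\CC(w),\OO)\sub K\ot H^1(C,\OO)$ contains the classes $s^{jw_i}u_{ij}$ of all $\tau_i^{-j}$. By Lemma
\ref{bound-lem}, applied to the special fiber, it is generated by those with $j\le2g-1$. Taking exterior products gives (i). For (ii)
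take $w=-\be_i$. Then the lattice lies in $s^{-(2g-1)}R\ot H^1(C,\OO)$ and contains $s^{-j}u_{ij}$ for all $j$.
\end{proof}

\begin{prop}\label{ineq-prop}
The polyhedron $P(C)$ is given by the inequalities $\lan w,a\ran\ge h_C(w)$ for all test vectors $w$, and
$\lan w,a\ran\le\delta_C(w)$ for all test vectors $w$ supported on $N(C)$.
\end{prop}

\begin{proof}
The minimum defining $\mu(w)$ is attained by the greedy algorithm, which runs through the $u_{ij}$ in the order of increasing $jw_i$.
So $\mu$ is linear on each cone of the fan cut out by the hyperplanes $w_i=0$ and $jw_i=j'w_{i'}$, where $i\ne i'$ and
$j,j'\in[2g-1]$. These cones are pointed, and the set of admissible vectors is a union of some of them. Hence it suffices to impose
$\lan w,a\ran\ge\mu(w)$ for admissible primitive generators $w$ of the rays of the fan.

For such $w$, the graph on $\supp(w)$ defined by the relations $jw_i=j'w_{i'}$ is connected. Otherwise we could rescale the coordinates
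in one connected component without leaving any of the hyperplanes through $w$. So either $w$ is a test vector, or $-w$ is a test vector
supported on $N(C)$.

It remains to show that for $w\in\Z^n_{\ge0}$ one has $\mu(w)=h_C(w)$, and $-\mu(-w)=\delta_C(w)$ if $\supp(w)\sub N(C)$. For any basis,
$$\lan w,\wgt(B)\ran=\sum_{x\ge0}\#\{(i,j)\in B\mid jw_i>x\}.$$
The term with index $x$ is at least the codimension of the span of the $u_{ij}$ with $jw_i\le x$, $j\le 2g-1$. This codimension is the
corresponding term of $h_C(w)$. The greedy basis attains all these bounds at once, so $\mu(w)=h_C(w)$.

The same term is at most the dimension of the span of the $u_{ij}$ with $jw_i>x$, $j\le2g-1$. The greedy algorithm run in the opposite
order attains all these bounds. If $\supp(w)\sub N(C)$, then the condition $j\le 2g-1$ can be dropped by Lemma \ref{weight-lem}(ii). The
functions $t_i^{-j}$ with $jw_i>x$, extended by zero to the other components, span the sections of $J_w(x)$ over $\wt C\setminus D$. They
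vanish over the singular points of $C$. So by Lemma \ref{polar-lem}, the span of their classes is isomorphic to
$(\OO_C+J_w(x))/\OO_C$. Hence $\max_B\lan w,\wgt(B)\ran=\delta_C(w)$.
\end{proof}

\subsection{Analysis of stability}

As in \cite{P1}, a section $f$ of $\LL^m$ on $\wt{\UU}_{g,n}$ has {\it weight} $d\in\Z^n$ if it is homogeneous of degree $d_i$ in
$v_i$ for all $i$. For $\chi\in\Q^n$, a geometric point is $\LL\ot\chi$-{\it semistable} if it lies in an affine open subset
$(f\ne0)\sub\wt U_{g,n}$, where $f$ is a section of $\LL^m$ of weight $m\chi$ and $m>0$. It is {\it stable} if, in addition, its
stabilizer is finite and its orbit is closed in the semistable locus of its geometric fiber.

\begin{thm}\label{GIT-thm}
Let $\chi=\sum a_i\be_i\in\Q^n$. A geometric point $x=(C,p_\bullet,v_\bullet)$ is $\LL\ot\chi$-semistable if and only if
$\chi\in P(C)$, and it is stable if and only if $\chi$ lies in the interior of $P(C)$. The quotient $\wt U_{g,n}\git_\chi\G_m^n$ of the
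semistable locus is projective over $\Z$.
\end{thm}

\begin{proof}
Let $f$ be a section of $\LL^m$ of weight $m\chi$ with $f(x)\ne0$. For admissible $w\in\Z^n$, the value of $f$ at the $R$-point
$(\CC(w),p_\bullet,(s^{w_i}v_i))$ is $s^{m\lan w,\chi\ran}f(x)$. By Lemma \ref{weight-lem}(i) this forces $\lan w,\chi\ran\ge\mu(w)$.
So $\chi\in P(C)$.

For the converse, choose an integer $b>\max a_i$ such that $\LL_b$ is ample (Proposition \ref{ample-prop}). We identify $\LL_b$ with
$\LL$ on $\wt{\UU}_{g,n}$ using $(\xi_1\cdots\xi_n)^b$. The linearization then extends to $\ov{\UU}_{g,n}$: a section of $\LL_b^m$ has
weight $d$ if it is homogeneous of degree $mb-d_i$ in $\xi_i$. Fix $m$ such that $\LL_b^m$ descends to a very ample line bundle on the
coarse space $\ov U$ of $\ov{\UU}_{g,n}$.

For a geometric point $y=(C,p_\bullet,\xi_\bullet)$, let $Q(y)$ be the convex hull of the vectors $d/m$, where $d$ runs over the weights
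of the homogeneous sections of $\LL_b^m$ not vanishing at $y$. By the usual criterion for a torus acting on a projective space, $y$ is
semistable in $\ov U$ if and only if $\chi\in Q(y)$, and stable if and only if $\chi$ is in the interior of $Q(y)$. Let us compute $Q(y)$.

For any $w\in\Z^n$ consider the $k((s))$-point $(C,p_\bullet,(s^{-w_i}\xi_i))$. By \eqref{e-eq} it extends over $R$ with the underlying
model $\CC(w')$, where
$$w'_i=\begin{cases}w_i,& i\in N(C),\\ \max(w_i,0),& i\notin N(C),\ \xi_i\ne0,\\ 0,&\xi_i=0.\end{cases}$$
By Lemma \ref{weight-lem}(i), the fiber of $\LL_b$ at this $R$-point is the lattice $s^{\mu(w')-b|w'|}R\ot\LL_b|_y$. A section $f$ of
$\LL_b^m$ of weight $d$ takes there the value $s^{\lan w,d\ran-mb|w|}f(y)$. These values generate the $m$th power of the lattice. Therefore
\begin{equation}\label{support-eq}
\min_{z\in Q(y)}\lan w,z\ran=\mu(w')-b(|w'|-|w|).
\end{equation}

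If $\xi_i=0$, then taking $w=\pm\be_i$ we see that $Q(y)$ lies in the hyperplane $z_i=b$. So $y$ is unstable. If all $\xi_i\ne0$, then by
\eqref{support-eq} the polytope $Q(y)$ is given by the inequalities
$$\lan w',z\ran-\mu(w')+\sum_i(w'_i-w_i)(b-z_i)\ge0,\qquad w\in\Z^n.$$
Here $w'$ is admissible, $w'_i\ge w_i$, and $w'=w$ when $w$ is admissible. So $Q(y)$ coincides with $P(C)$ in the open region where all
$z_i<b$. This region contains $\chi$.

Thus the semistable locus $\ov U^{ss}$ consists exactly of the points of $\wt U_{g,n}$ with $\chi\in P(C)$. It is covered by the affine
subsets $(f\ne0)$, where $f$ is a section of some $\LL_b^l$ of weight $l\chi$, and these subsets lie in $\wt U_{g,n}$. Together with the
first paragraph, this shows that $\ov U^{ss}$ is the semistable locus of $\wt U_{g,n}$. Hence the stable loci and the quotients also
agree. The quotient of the projective scheme $\ov U$ is projective.
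\end{proof}

Let $\varphi:[0,\infty)\to[0,\infty)$ be the function that satisfies $\varphi(\binom{m+1}{2})=m$ for all integers $m\ge0$ and is linear
between these points. By a {\it wall} we mean a hyperplane $\lan w,a\ran=\lan w,\wgt(B)\ran$, where $w$ is a test vector and $B$ is any
$g$-element subset of $[n]\times[2g-1]$. There are finitely many walls. We do not claim that stability changes across each of them.

\begin{cor}\label{walls-cor}
(i) The semistable locus is nonempty if and only if all $a_i\ge0$ and $\sum\varphi(a_i)\ge g$.

\noindent
(ii) If $\chi$ lies on no wall, then semistability is equivalent to stability and depends only on the chamber of $\chi$. In this case the
semistable curves form an open substack of $\UU_{g,n}$ that is proper over $\Z$ and has a projective coarse space.

\noindent
(iii) If all $a_i>0$ and $\sum a_i>g^2$, then every smooth curve is stable.
\end{cor}

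\begin{proof}
(i) Let $\Pi$ be the set defined by these conditions. As $\varphi$ is concave and increasing, $\Pi$ is convex and
$\Pi+\R^n_{\ge0}=\Pi$. If a basis $B$ has $g_i$ elements of the form $(i,j)$, then $\wgt(B)_i\ge\binom{g_i+1}{2}$. Hence
$P(C)\sub\Pi$ for all $C$.

Conversely, let $C$ be smooth of characteristic zero, with general marked points. Then $h^1(\sum g_ip_i)=0$ whenever $g_i\ge0$ and
$\sum g_i=g$. So $P(C)$ contains all the points $\sum\binom{g_i+1}{2}\be_i$, and $N(C)=\emptyset$. To show that a given $a\in\Pi$ lies in
$P(C)$, we may decrease its coordinates until $\sum\varphi(a_i)=g$. Take a unit cube with nonnegative integer vertices containing
$(\varphi(a_i))$. This point is a convex combination of those vertices $(g_i)$ that satisfy $\sum g_i=g$. The coordinatewise inverse of
$\varphi$ is affine on the cube, so $a\in P(C)$.

(ii) The equality cases in Proposition \ref{ineq-prop} are walls, which gives the first assertion. The action on the stable locus is
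proper, and the quotient is projective by Theorem \ref{GIT-thm}. This gives the second.

(iii) The Weierstrass gaps $\ell_1<\ldots<\ell_g$ at $p_i$ give a basis, and $\ell_j\le2j-1$. Since $N(C)=\emptyset$, it follows that
$P(C)$ contains $g^2\be_i+\R^n_{\ge0}$ for all $i$. Now use convexity.
\end{proof}

\begin{cor}\label{fg-cor}
For an algebraically closed field $k$, the algebra $\bigoplus_{m\ge0}H^0(\wt{\UU}_{g,n}\ot k,\LL^m)$ is finitely generated if and only if
the conditions of Theorem \ref{emb-thm} hold.
\end{cor}

\begin{proof}
Condition (a) implies finite generation by Serre's theorems. If (c) fails, take $x_0$ as in Lemma \ref{bad-point-lem}. Suppose there are
finitely many generators, which we may take homogeneous in both degree and weight. The generators of degree $0$ not vanishing at $x_0$ have
weights with $d_1=0$. Hence $d_1/m$ is bounded over all homogeneous sections of $\LL^m$, $m>0$, not vanishing at $x_0$. This contradicts
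Theorem \ref{GIT-thm}, since $P(C_0)$ is unbounded in the direction $\be_1$.
\end{proof}

\begin{exs}
1. Let $g=1$. The set $I=\{i\mid u_{i1}\ne0\}$ indexes the marked points on the minimal elliptic subcurve \cite[Sec.\ 2.2]{P1}. The
polyhedron $P(C)=\Conv(\be_i\mid i\in I)+\sum_{i\notin N(C)}\R_{\ge0}\be_i$ is given by
$$a_i\ge0 \text{ for all } i,\quad a_i=0\text{ for } i\in N(C)\setminus I,\quad \sum_{i\in I}a_i\ge1,\quad\sum_{i\in I\cap N(C)}a_i\le1.$$
These are the conditions of \cite[Thm.\ B]{P1}, where $I_0=I\cap N(C)$ and $J=[n]\setminus(I\cup N(C))$.

\noindent
2. Let $C$ be smooth and $g=n=2$. If $p_1+p_2$ is a canonical divisor, then $P(C)$ is given by $a_1,a_2\ge0$ and $a_1+a_2\ge3$.
Otherwise, it is given by
$$a_1,a_2\ge0,\qquad a_1+\ell_1a_2\ge1+\ell_1,\qquad \ell_2a_1+a_2\ge1+\ell_2,$$
where $\ell_i=3$ if $p_i$ is a Weierstrass point, and $\ell_i=2$ if not. So indicator vectors do not suffice in higher genus.
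\end{exs}

\subsection{Connection with the moduli of nonspecial curves}

Here we work over an algebraically closed field of characteristic zero. For ${\bf g}=(g_1,\ldots,g_n)\in\Z^n_{\ge0}$ with $|{\bf g}|=g$,
let $\wt{\UU}^{ns}_{g,n}({\bf g})\sub\wt{\UU}_{g,n}$ be the locus $h^1(\sum g_ip_i)=0$. It is an affine scheme of finite type
\cite[Thm.\ A]{P3}. As in \cite{P3}, its point is $\chi$-semistable if some function of weight $m\chi$, with $m>0$, does not vanish there.

\begin{prop}\label{ns-prop}
(i) If $\sum a_i<g+1$, then $\wt{\UU}^{ns}_{g,n}$ and $\wt{\UU}_{g,n}$ have the same $\LL\ot\chi$-semistable locus. So Theorem B holds for
$\wt{\UU}^{ns}_{g,n}$ in this range.

\noindent
(ii) A point $(C,p_\bullet,v_\bullet)$ of $\wt{\UU}^{ns}_{g,n}({\bf g})$ is $\chi$-semistable if and only if
$$\chi\in\R_{\ge0}\cdot\Bigl(P(C)-\sum_i\tbinom{g_i+1}{2}\be_i\Bigr).$$
In particular, this semistability changes only at hyperplanes orthogonal to test vectors.

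\noindent
(iii) If $n>g\ge2$, then $\wt{\UU}^{ns}_{g,n}$ is not proper over any affine scheme.
\end{prop}

\begin{proof}
By the $w$-limit of a point we mean the limit of $(C,p_\bullet,(s^{w_i}v_i))$ at $s=0$. It exists in $\wt{\UU}_{g,n}$ exactly when $w$
is admissible, it is unique, and its bases are given by Lemma \ref{weight-lem}(i). A curve is nonspecial if and only if it has a basis
contained in $[n]\times\{1\}$. Such bases have $|\wgt(B)|=g$, and all other bases have $|\wgt(B)|\ge g+1$.

(i) By the last remark, $\chi\in P(C)$ implies that $C$ is nonspecial. So the semistable locus of $\wt{\UU}_{g,n}$ is contained in that of
$\wt{\UU}^{ns}_{g,n}$. Conversely, let $C$ be nonspecial with $\chi\notin P(C)$, and let $B$ be a basis with $|\wgt(B)|=g$. Let $z$ be the
last point of $P(C)$ on the segment from $\wgt(B)$ to $\chi$. There is an admissible $w\in\Z^n$ with $\lan w,z\ran=\mu(w)>\lan w,\chi\ran$.
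Since $|z|<g+1$, the minimum $\mu(w)$ is attained on some basis $B'$ with $|\wgt(B')|<g+1$. So the $w$-limit is nonspecial. The first
paragraph of the proof of Theorem \ref{GIT-thm} now applies to sections defined only on $\wt{\UU}^{ns}_{g,n}$, and shows that our point is
unstable there.

(ii) On an affine scheme of finite type, the cone spanned by the weights of the functions not vanishing at a point is dual to the cone of
those $w$ for which the $w$-limit exists. Our scheme consists of the curves for which $B_0=\{(i,j)\mid j\le g_i\}$ is a basis. So the
$w$-limit exists in it if and only if $w$ is admissible and $\mu(w)=\lan w,\wgt(B_0)\ran$. This means that $w\ge0$ on $P(C)-\wgt(B_0)$.
The last assertion follows from Proposition \ref{ineq-prop}.

(iii) On a scheme proper over an affine one, the $w$-limit of a point exists if and only if $w$ is nonnegative on the weights of the global
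functions not vanishing at that point. So the set of such $w$ is closed under addition.

Take a smooth curve with general marked points, and an integer $c>g\binom{n-1}{g-1}$. For each $g$-element subset $S\sub[n]$ containing
$1$, let $w^S_i=1$ for $i\in S$ and $w^S_i=c$ otherwise. The basis $S\times\{1\}$ attains $\mu(w^S)$, so the $w^S$-limit is nonspecial.
The sum $w=\sum_Sw^S$ has $w_1=\binom{n-1}{g-1}$. As $n>g$, it has $w_i\ge c>gw_1$ for all $i\ne1$. So the only basis attaining $\mu(w)$ is
$\{1\}\times[g]$. Since $g\ge2$, the $w$-limit does not lie in $\wt{\UU}^{ns}_{g,n}$.
\end{proof}

\end{document}
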